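\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{On the Joint Design of Disclosure and Compensation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender commits to a disclosure policy and to nonnegative payments that depend on the receiver's action. We allow any compact state space, any prior, and nonlinear utilities. In every optimal mechanism, the actions that are locally inefficient given the receiver's information lie in a set of Lebesgue measure zero. If the sender's utility does not depend on the state, this set is countable. Under single crossing and concavity, full disclosure is optimal if and only if the parties have the same ideal action in every state. The finite menus known from linear screening are never optimal under sufficiently nonlinear utility. Finally, when effort is hidden and the wage depends on output, almost full disclosure approaches the first best, while full disclosure itself does not.
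\end{abstract}

\section{Introduction}

A principal can influence an agent by choosing what he knows and by choosing how he is paid. The theory of persuasion (Kamenica and Gentzkow (2011)) usually holds the second instrument fixed. Within that theory, Catonini and Stepanov (2022) give a condition on the parties' utilities under which the sender should reveal everything, and they verify it in standard agency models with a given linear wage. They end by asking how this conclusion depends on compensation, and how compensation and disclosure should be chosen together. This paper takes up these questions.

The joint problem is well understood when the agent's utility is linear in the state. In that case Bergemann, Heumann and Morris (2026a) show that a seller uses finitely many messages and finitely many products. Linearity turns each posterior into a number and orders the agent's types, so that only adjacent incentive constraints matter. Without it, posteriors are not ordered even if states are. The constraints that bind may link distant actions, and they depend on the disclosure policy.

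\bigskip

An example shows why payments change the problem. Let the state $\omega$ be uniform. The receiver loses $(a-\omega)^2/2$ from action $a$, and the sender loses $(a-\omega-\gamma)^2/2$, with $\gamma>0$. Without payments, full disclosure is optimal. Now divide the states into intervals of length $h$, reveal only the interval, and pay $h^2/8$ for any action at the upper end of an interval. The receiver is just willing to choose the upper end of his own interval. His action rises by $h/2$ on average, which is worth about $\gamma h/2$ to the sender. The payment and the lost information cost only a multiple of $h^2$.

Our main result is that an improvement of this order is available at almost every point where a mechanism spreads inefficient actions over a continuum. Call an action \emph{distorted} if, given the information that induces it, the parties' marginal rates of substitution between action and payment differ. For any smooth utilities, the distorted actions of an optimal mechanism lie in a set of Lebesgue measure zero. If the sender cares only about the action and the payment, as in screening, procurement and regulation, each of them is taken with positive probability. The optimum then has a discrete part, which carries all the distortions, and an efficient remainder. The result needs no single crossing, no concavity, and no restriction on the dimension of the state.

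Three further results complete the picture. First, under single crossing and concavity, any disagreement about the ideal action makes full disclosure suboptimal. Second, under a simple nonlinearity condition every optimal menu is infinite, so the finiteness theorem of the linear model has no general counterpart. Third, we find the value of the joint problem in the hidden-effort model of Catonini and Stepanov with a risk neutral principal. It is the first best. Policies arbitrarily close to full disclosure approach it, but full disclosure stays bounded away from it.

\bigskip

The closest papers are Bergemann and Pesendorfer (2007), on auctions, and Bergemann, Heumann and Morris (2026a,b). The insight that a little pooling brings a first-order gain at a second-order cost is theirs, and that insight is not tied to linearity. Their structural theorems concern linear utility, where they are sharper than ours. Our contribution is a structural theorem for nonlinear utility. It requires improving on an arbitrary candidate mechanism, whose posteriors and binding constraints are unknown and whose distribution of actions may be singular.

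Kolotilin (2018) and Kolotilin, Corrao and Wolitzky (2025) analyze nonlinear persuasion without payments. Ivanov (2010) and Lou (2021) combine control of information with delegation, and Lou gives sufficient conditions for a finite partition to be optimal. Dughmi et al.\ (2019) and Castiglioni and Chen (2024) study persuasion with payments in finite models.

Section \ref{model} describes the model and Section \ref{main} gives the main results. Section \ref{cases} compares them with two known cases. Section \ref{PA} treats the principal-agent problem. The Appendix contains the proofs.

\section{Model}\label{model}

The state $\omega$ belongs to a compact metric space $\Omega$ and has common prior $p$. The receiver (he) chooses an action $a\in A=[0,1]$ and obtains a payment $t\ge0$. His utility is $U(\omega,a)+t$, and that of the sender (she) is $V(\omega,a,t)$. Payments are measured in the receiver's utility, so both parties may be risk averse. We assume that $U,U_a,U_{aa},V,V_a,V_t$ are continuous and that $V_t<0$. Writing a belief $\mu$ in place of $\omega$ denotes an expectation.

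We also assume that the state matters for every choice of the receiver:
\begin{equation}\label{relevance}
\begin{gathered}
\text{for all }a\ne b,\text{ neither }U(\cdot,a)-U(\cdot,b)\text{ nor }U_a(\cdot,a)\\
\text{is $p$-almost surely constant.}
\end{gathered}
\end{equation}
For instance, (\ref{relevance}) holds if $\Omega$ is an interval, $U_{a\omega}>0$, and $p$ is not degenerate.

A \emph{mechanism} consists of an upper semicontinuous schedule $t:A\to[0,\infty)$ and a joint distribution of a posterior $\mu$ and a recommended action $a$. It must satisfy $\E\mu=p$, and it must be \emph{obedient}:
\[
a\in\arg\max_{b\in A}\,\{U(\mu,b)+t(b)\}\quad\text{almost surely.}
\]
The sender maximizes $\E V(\mu,a,t(a))$. The schedule is the same after all messages. Setting $t=0$ gives the usual persuasion problem.

\begin{lemma}\label{normal}
An optimal mechanism exists. Let $L$ bound $|U_a|$ and $|U_{aa}|$. Without changing the joint distribution of state, action and payment, any mechanism can be put in the following form. Each action $a$ in the support is recommended at a single posterior $\mu_a$, at which it is a best response. The schedule $t$ is $L$-Lipschitz, and $t(a)-La^2/2$ is concave.
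\end{lemma}

The \emph{distortion} at action $a$ is
\[
D(a)=V_a(\mu_a,a,t(a))-V_t(\mu_a,a,t(a))\,U_a(\mu_a,a).
\]
It is the sender's marginal gain from raising the action while compensating the receiver. If her utility is $V(\omega,a)-t$, then $D(a)$ is the expected marginal surplus $\E(U_a+V_a\mid a)$.

\section{Optimal mechanisms}\label{main}

\subsection{Main result}

Suppose that a mechanism induces a continuum of actions with $D>0$. Following the example, we would like to merge the messages that induce a short range of actions and push the merged message toward the top of the range.

The difficulty is that merging destroys information, and so lowers the receiver's payoff from obeying. If he was indifferent to some distant action, he now deviates to it. Compensating him may attract the recipients of other messages. Either event can cost the sender far more than she gains.

We deal with distant deviations by using information itself to discourage them. Let $d(a,b)$ be the standard deviation of $U(\omega,a)-U(\omega,b)$ under the prior. By (\ref{relevance}), it is positive for $a\ne b$.

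\begin{lemma}\label{mix}
There is $\beta>0$ with the following property. Take a schedule $t$, posteriors $(\mu_q)_{q\in(0,1)}$ with $\int\mu_q\,dq=p$, measurable targets $\xi(q)\in A$, and $\varepsilon\in(0,1)$. There are a schedule $t^\varepsilon$ and posteriors $\mu^\varepsilon_q$ with $\int\mu^\varepsilon_q\,dq=p$ such that, for all $q$ and $b$,
\[
U(\mu_q^\varepsilon,b)+t^\varepsilon(b)=(1-\varepsilon)[U(\mu_q,b)+t(b)]-\varepsilon\beta\,d(\xi(q),b)^2+k_q,
\]
where $k_q$ does not depend on $b$, and
\[
|V(\mu_q^\varepsilon,b,t^\varepsilon(b))-V(\mu_q,b,t(b))|\le C\varepsilon .
\]
The constant $C$ depends only on the primitives and on an upper bound for $t$.
\end{lemma}

The proof mixes the given mechanism with a quadratic scoring rule.\footnote{Adding a small strictly incentive compatible component is a familiar device; see Abreu and Matsushima (1992). Here the posteriors are mixed along with the payments, and the result is again a single deterministic schedule.} What matters is that the cost $C\varepsilon$ is paid once, however many messages need protection. We therefore look for $n$ separate ranges of actions, each yielding a gain of order $T$ and a temptation to deviate of the same order $T$. The total gain is of order $nT$, and the cost of restoring obedience is of order $T$.

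Two issues remain. The distribution of actions may be singular, so suitable ranges need not be evenly spaced or similar in shape. We find them by a selection argument that works for every small $T$. Also, the receiver's payoff may be almost flat near his action, so that merging does not secure even the nearby constraints. In that case he is cheap to move, and we use a different improvement.

\begin{theorem}\label{discrete}
For every optimal mechanism there is a set $Z\subset A$ of Lebesgue measure zero such that, with probability one, either $a\in Z$ or $D(a)=0$. If $V$ does not depend on $\omega$, then $Z$ can be taken to be the countable set of actions that have positive probability.
\end{theorem}

In a regular screening problem with exogenous information (Mussa and Rosen (1978)), the principal offers a continuum of contracts and distorts almost all of them. Theorem \ref{discrete} says that no part of an optimal mechanism looks like this when she also designs information.

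\subsection{Condition for the optimality of full disclosure}

Now let $\Omega$ be an interval on which $p$ has a positive density, and let the sender's utility be $V(\omega,a)-t$. Suppose that $U$ and $V$ are twice continuously differentiable, with
\begin{equation}\label{standard}
U_{a\omega}>0,\qquad U_{aa}<0,\qquad V_{aa}\le0,\qquad U_a(\omega,0)>0>U_a(\omega,1).
\end{equation}
Let $a^*(\omega)$ maximize $U(\omega,\cdot)$.

\begin{theorem}\label{full}
Under these assumptions, some optimal mechanism fully discloses the state if and only if $V_a(\omega,a^*(\omega))=0$ for all $\omega$.
\end{theorem}

Necessity has three steps. If a positive mass of states shared an action, the sender could pool them and pay less. If the actions differ, the argument behind Theorem \ref{discrete} makes them efficient. But at efficient actions a small cut in payments has only a second-order effect on surplus. Hence nothing is paid, and the receiver chooses the efficient action of his own accord.

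\section{Well-known special cases}\label{cases}

\subsection{Quadratic losses}

Take the preferences of Crawford and Sobel (1982), as in the Introduction, with $\Omega\subset(0,1)$. The condition of Catonini and Stepanov (2022) holds for every bias $\gamma$, so full disclosure is optimal without payments. By Theorem \ref{full}, with payments it is optimal only if $\gamma=0$. Their condition concerns how the sender's marginal utility moves with the receiver's. Once she can pay, its level matters as well.

\subsection{Screening}

Let $U(\omega,a)=-c(\omega,a)$, with $c(\omega,0)=0$ and $c_a>0$, and let $V=V(a,t)$. Action $0$ serves as the outside option. The Mussa--Rosen seller is the case $c=(k-\omega)a$, where $k$ exceeds all values and $ka-t(a)$ is the price of quality $a$. For that case Bergemann, Heumann and Morris (2026a) prove that optimal menus are finite.

One might hope to strengthen Theorem \ref{discrete} in the same way. Say that $c$ is \emph{fully nonlinear} if, for each $a\in(0,1)$, the function $c_a(\cdot,a)$ does not agree on any set of positive probability with a finite linear combination of $1$ and functions $c(\cdot,b)$.

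\begin{theorem}\label{infinite}
Let $c$ be fully nonlinear. Suppose that the sender can obtain more than $V(0,0)$, and that $V_a(1,t)+V_t(1,t)c_a(\omega,1)<0$ for all $\omega$ and $t$. Then every optimal mechanism uses infinitely many actions.
\end{theorem}

The last two assumptions say that trade is profitable and that the largest action is excessive. All the assumptions hold for $V=2a-t$ and $c=e^{\omega a}-1$, with $\omega$ uniform on $[1,2]$. Indeed, by analyticity, $\omega e^{\omega a}$ agrees with a finite combination of exponentials at only finitely many points of $[1,2]$.

\section{Application to a principal-agent model}\label{PA}

Let the agent's utility of money be $u$, a concave increasing bijection of $[0,\infty)$. The principal chooses a wage $w(y)\ge0$ for each output $y$. An agent who does not know the state can commit either to an output or to an effort level, and we consider both cases.

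\subsection{The agent chooses output}

The agent chooses $y\in[0,1]$ and bears the cost $c(\omega,y)$, where $U=-c$ satisfies the assumptions of Section \ref{model}. The principal obtains $v(y-w(y))$. Let $u$ and $v$ have continuous positive derivatives. This is our model with $a=y$, $t=u(w)$ and $V=v(y-u^{-1}(t))$. By Theorem \ref{discrete}, almost every output that is not chosen with positive probability satisfies
\[
\E(c_y(\omega,y)\mid y)=u'(w(y)).
\]
Comparison with the agent's first-order condition gives $w'(y)=1$ at such outputs, wherever $w$ is differentiable. Thus an optimal scheme consists of countably many output targets and, possibly, a part on which the agent is the residual claimant at the margin. This holds whatever the parties' risk aversion. In particular, it is never optimal to induce an atomless distribution of outputs with a piece rate below one.

\subsection{The agent chooses effort}

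Now effort $a\in[0,\bar a]$ is hidden and costs $a$. Output is $y=\omega\varphi(a)$, where $\varphi$ is continuous and strictly increasing with $\varphi(0)=0$. The principal is risk neutral. The prior has a continuous positive density on $[\underline\omega,\overline\omega]\subset(0,\infty)$. If state and effort were contractible, her profit would be
\[
S(\omega)=\max_a\,\{\omega\varphi(a)-u^{-1}(a)\}.
\]
Assume $S(\underline\omega)>0$. This covers the example of Catonini and Stepanov (2022) with a concave power function $\varphi$, a risk neutral principal, and an agent whose constant relative risk aversion is below one. They show that full disclosure is then optimal for every linear wage.

\begin{theorem}\label{hidden}
The supremum of the principal's profit over disclosure policies and wage schedules is $\E S(\omega)$. It is approached by schedules with $0\le w(y)\le y$ and policies whose posteriors have supports of uniformly vanishing diameter. The supremum under full disclosure is strictly smaller.
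\end{theorem}

The principal leaves the agent unsure among many nearby states and pays only for finitely many outputs. The recommended effort produces a paid output in all of these states. Any other effort does so in at most one. This is related to the use of residual uncertainty for surplus extraction in Cr\'emer and McLean (1988) and Kr\"ahmer (2020). The construction relies on nonmonotone wages and on precisely measured output.

\section{Conclusion}

When a sender designs both information and pay, distortions are confined to a null set of actions, and to a countable set if her utility is independent of the state. Under standard assumptions, full disclosure survives only when the parties agree.

We have not computed the optimal mechanism outside the hidden-effort model. We also do not know whether the set $Z$ in Theorem \ref{discrete} is countable for every state-dependent $V$, or what replaces that theorem when the action has several dimensions.

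\section{Appendix}

\begin{proof}[Proof of Lemma \ref{normal}]
Let $W(\mu)=\max_b\{U(\mu,b)+t(b)\}$ and
\[
\bar t(b)=\min_{\mu\in\Delta(\Omega)}\{W(\mu)-U(\mu,b)\}.
\]
Then $\bar t\ge t$ and $U(\mu,b)+\bar t(b)\le W(\mu)$. Hence every best response under $t$ remains one under $\bar t$, with the same payment. The function $\bar t$ inherits the Lipschitz and concavity properties from the functions in the minimum.

Replacing $\mu$ by $\mu_a=\E(\mu\mid a)$ preserves obedience and payoffs, by linearity. By compactness, every action in the support is a best response to some belief. We may therefore redefine $\mu_a$ on a null set so that obedience holds throughout the support.

Subtracting $\min\bar t$ from $\bar t$ weakly benefits the sender. So, for existence, it suffices to consider $L$-Lipschitz schedules with values in $[0,L]$. These form a compact set, as do the distributions on $\Delta(\Omega)\times A$. Obedience says that $\E[W(\mu)-U(\mu,a)-t(a)]=0$, a closed condition. The condition $\E\mu=p$ is also closed, and the objective is continuous.
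\end{proof}

\begin{proof}[Proof of Lemma \ref{mix}]
Let $f_b(\omega)=U(\omega,b)-U(p,b)$ and $\bar f=\int f_{\xi(q)}\,dq$. In the norm of $L^2(p)$, $d(a,b)=\|f_a-f_b\|$. Choose $\beta>0$ with $4\beta\max_{\omega,b}|f_b(\omega)|\le1$. Let $\nu_q$ have density $1+2\beta(f_{\xi(q)}-\bar f)$ with respect to $p$. These are probability measures, and they average to $p$. Define
\[
t^\circ(b)=t_0-U(p,b)+2\beta\langle\bar f,f_b\rangle-\beta\|f_b\|^2,
\]
where the constant $t_0$, which depends only on the primitives, makes $t^\circ\ge0$. Then
\[
U(\nu_q,b)+t^\circ(b)=t_0+\beta\|f_{\xi(q)}\|^2-\beta\,d(\xi(q),b)^2 .
\]
Take $\mu^\varepsilon_q=(1-\varepsilon)\mu_q+\varepsilon\nu_q$ and $t^\varepsilon=(1-\varepsilon)t+\varepsilon t^\circ$. The bound for the sender holds because $V$ and $V_t$ are bounded on compact sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{discrete}]
Fix an optimal mechanism in the form of Lemma \ref{normal}. Let $H$ be the distribution function of the action, and let $a(q)=\min\{b:H(b)\ge q\}$. Thus $a(q)\le b$ if and only if $q\le H(b)$. We call $q\in(0,1)$ a \emph{type}. Types are uniformly distributed, and type $q$ holds the posterior $\mu_q$ attached to action $a(q)$. Put
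\begin{gather*}
W_q(b)=U(\mu_q,b)+t(b),\qquad \Pi_q(b)=V(\mu_q,b,t(b)),\\
\theta(q)=U_a(\mu_q,a(q)),\qquad \kappa(q)=U_{aa}(\mu_q,a(q)),\\
\chi(q)=(V_a,V_t)\big(\mu_q,a(q),t(a(q))\big).
\end{gather*}
The functions $W_q$ and $\Pi_q$ are Lipschitz. Statements about their derivatives exclude the countably many points where $t$ is not differentiable or $H$ jumps.

\medskip\noindent\emph{Step 1: local estimates.}
Obedience implies that $\theta(q)+La(q)$ is a subgradient at $a(q)$ of the convex function $Lb^2/2-t(b)$. Hence $\theta+La$ is nondecreasing in $q$.

Let $N$ be the set of types whose action is not an atom. Call $q_0\in N$ \emph{regular} if:
\begin{itemize}
\item $a_0=a(q_0)$ is interior and $t$ is differentiable at $a_0$;
\item $a(\cdot)$ and $\theta(\cdot)$ have finite derivatives at $q_0$;
\item $q_0$ is a density point of $N$ and a Lebesgue point of $\kappa$ and $\chi$.
\end{itemize}
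By Lebesgue's differentiation theorems, almost every type in $N$ is regular. For a regular type, write
\[
D=D(a_0),\qquad\lambda=a'(q_0)\ge0,\qquad K=\theta'(q_0)-\lambda\kappa(q_0).
\]

As $b\to a_0$, we have $H(b)\to q_0$. The action $b$ lies between the one-sided limits of $a(\cdot)$ at $H(b)$. By convexity, $Lb-t'(b)$ lies between the one-sided limits of $\theta+La$ at $H(b)$. Therefore
\begin{align*}
b&=a_0+\lambda(H(b)-q_0)+o(|H(b)-q_0|),\\
-t'(b)&=\theta(q_0)+\theta'(q_0)(H(b)-q_0)+o(|H(b)-q_0|).
\end{align*}
Also, $U_a(\mu_q,b)=\theta(q)+\kappa(q)(b-a(q))+o(|b-a(q)|)$, uniformly in $q$. It follows that, as $(q,b)\to(q_0,a_0)$,
\begin{align}
|W_q'(b)-K(q-H(b))|&\le\big(\lambda|\kappa(q)-\kappa(q_0)|+o(1)\big)\big(|q-q_0|+|H(b)-q_0|\big),\label{W}\\
|\Pi_q'(b)-D|&\le(1+L)|\chi(q)-\chi(q_0)|+o(1).\label{Pi}
\end{align}
Continuity of $a(\cdot)$ at $q_0$ gives $H(b)>q_0$ for $b>a_0$. Since $a_0$ maximizes $W_{q_0}$, estimate (\ref{W}) at $q=q_0$ implies $K\ge0$.

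Call an interval $P$ of length $\eta$ \emph{adapted} if $P\subset[q_0-16\eta,q_0+16\eta]$. On adapted intervals, the averages of $|\kappa-\kappa(q_0)|$ and $|\chi-\chi(q_0)|$ vanish as $\eta\to0$. So for each $\epsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{avg}
\frac1\eta\int_P|W_q'(b)-K(q-H(b))|\,dq\le\epsilon\,\big(\eta+|H(b)-q_0|\big)
\end{equation}
whenever $P$ is adapted, $\eta\le\delta$ and $|b-a_0|\le\delta$.

Below we consider types with $D>0$. Reversing the order of the actions gives the case $D<0$.

\medskip\noindent\emph{Step 2: selecting an interval.}
Let $q_0$ be regular. We claim that for every small $T>0$ there is an adapted interval $P=[q_1,q_2]$, with midpoint $\bar q$ and with length $\eta$ tending to zero with $T$, that has the following property. For $b_1=a(q_1)$ and some $b_2\in(b_1,a(q_2)]$,
\begin{gather}
\int_P(b_2-a(q))\,dq=\frac T{10},\qquad\int_P|b_2-a(q)|\,dq\le3T,\label{push}\\
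\int_{b_1}^{b_2}(\bar q-H(b))\,db\ge\frac{\eta(b_2-b_1)}{100}.\label{slack}
\end{gather}

For a type $r$, let $s=a(r)$ and $\Psi_r(q)=\int_r^q(a(x)-s)\,dx$. This convex function has minimum zero at $r$. Let $P(r)=\{\Psi_r\le T\}=[q_1,q_2]$. Suppose for now that all such intervals considered below lie inside $(0,1)$. Then $\Psi_r(q_1)=\Psi_r(q_2)=T$, that is,
\begin{equation}\label{halves}
\int_{P(r)}(s-a(q))^+dq=\int_{P(r)}(a(q)-s)^+dq=T.
\end{equation}
Call $P(r)$ \emph{good} if $\eta(s-b_1)\ge11T/5$, and \emph{bad} otherwise.

If $P(r)$ is good, take $b_2=s+T/(10\eta)$. Then (\ref{halves}) gives $b_2\le a(q_2)$ and (\ref{push}). By Fubini's theorem and (\ref{halves}), $\int_{b_1}^s(H(b)-q_1)\,db=T$. Moreover, $H(b)\le q_2$ for $b<b_2$. Hence
\[
\int_{b_1}^{b_2}(\bar q-H(b))\,db\ge\frac{\eta(s-b_1)}2-T-\frac T{20}\ge\frac{\eta(s-b_1)}{44}.
\]
Since $b_2-b_1\le2(s-b_1)$, this proves (\ref{slack}).

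If $P(r)$ is bad, pass to $P(q_1)=[q_1',q_2']$, of length $\eta'$. Convexity gives $\Psi_r(\bar q)\le T/2$, and then $\Psi_r(q_1+5\eta/8)\le5T/8$. As $\Psi_{q_1}(q)=\Psi_r(q)-T+(s-b_1)(q-q_1)$, we obtain
\[
\Psi_{q_1}(q_1+5\eta/8)<\tfrac58T-T+\tfrac{11}8T=T.
\]
Thus $q_2'-q_1\ge5\eta/8$, and in particular $\eta'\ge5\eta/8$. If the new interval is also bad, then
\[
T\le(b_1-a(q_1'))(q_1-q_1')<\frac{11T}{5\eta'}(q_1-q_1').
\]
In that case $\eta'>5\eta'/11+5\eta/8$, so $\eta'>9\eta/8$.

Start from $P(q_0)$ and repeat this operation until a good interval appears. The lengths of the bad intervals grow geometrically, so their sum is at most nine times the last of them. This sum bounds the distance from $q_0$ to the next interval.

We now check that all the intervals stay small and interior. Since $q_0$ is a density point of $N$, for small $\rho$ the function $a(\cdot)$ is not constant on any interval of length $\rho$ in $J=[q_0-20\rho,q_0+20\rho]\subset(0,1)$. For such an interval, consider the average of $\Psi_r$ at its endpoints minus the value at its midpoint. This quantity does not depend on $r$, is positive, and is continuous in the interval. So, for small $T$, no $P(r)$ contains an interval of length $\rho$ lying in $J$. By induction, each interval of our sequence contains a point within $18\rho$ of $q_0$, has length below $2\rho$, and lies in $J$.

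Geometric growth therefore forces the sequence to end at a good interval, of length $\eta<2\rho$. Its distance from $q_0$ is at most $9\cdot\frac85\eta<15\eta$, so it is adapted. Since $\rho$ was arbitrarily small, the claim follows.

\medskip\noindent\emph{Step 3: the case $K>0$.}
We show that the following regular types form a null set: those with $D>0$ and $K>0$ at which either $\lambda>0$ or $\chi$ is continuous.

Fix such a type. Take $\delta$ from (\ref{avg}) with $\epsilon=K/2000$, and take $P,b_1,b_2$ from Step 2 with $T$ small. If the types in $P$ are pooled, the receiver's payoff is $F(b)=\eta^{-1}\int_PW_q(b)\,dq$. For $b\in(b_1,b_2)$ we have $H(b)\in P$, so (\ref{avg}) and (\ref{slack}) give
\[
F(b_2)-F(b_1)\ge(K/100-17\epsilon)\,\eta\,(b_2-b_1)>0.
\]
For $b<b_1$ or $b>a(q_2)$ we have $|\bar q-H(b)|\ge\eta/2$, and hence $\eta+|H(b)-q_0|\le35|\bar q-H(b)|$. By (\ref{avg}), $F$ increases on $[a_0-\delta,b_1]$ and decreases on $[a(q_2),a_0+\delta]$. Let $b_3$ maximize $F$ on $[b_2,a(q_2)]$. Then
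\begin{equation}\label{near}
F(b_3)\ge F(b)\quad\text{if }|b-a_0|\le\delta\text{ and }b\notin(b_1,b_2).
\end{equation}

By (\ref{W}), there is $M$, independent of $T$, with $|W_q'(b)|\le M\eta$ for $q\in P$ and $b\in(b_1,a(q_2))$. Obedience and (\ref{push}) give
\begin{equation}\label{far}
\max_AF-F(b_3)\le\frac1\eta\int_P[W_q(a(q))-W_q(b_2)]\,dq\le3MT.
\end{equation}

For the sender, (\ref{Pi}) and (\ref{push}) give
\[
\int_P[\Pi_q(b_2)-\Pi_q(a(q))]\,dq\ge\frac{DT}{10}-o(T)-(1+L)\int_P|\chi(q)-\chi(q_0)|\,|b_2-a(q)|\,dq.
\]
The last integral is $o(T)$ if $\chi$ is continuous at $q_0$. If instead $\lambda>0$, then $|b_2-a(q)|=O(\eta)$ on $P$, so the integral is $o(\eta^2)$. In that case $3T\ge\lambda\eta^2/4-o(\eta^2)$ by (\ref{push}), so the integral is again $o(T)$. Finally, (\ref{Pi}) shows that $\int_P\Pi_q\,dq$ increases on $[b_2,b_3]$. Hence, for small $T$,
\begin{equation}\label{gain}
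\int_P[\Pi_q(b_3)-\Pi_q(a(q))]\,dq\ge DT/20.
\end{equation}

Suppose that the types under consideration have positive measure. Then, for some integer $m$, infinitely many of them have $D\ge1/m$, $\delta\ge1/m$ and $M\le m$. Choose $n$ of them. Their actions are distinct. Carry out the construction at each with the same $T$, so small that the $n$ intervals $P$ are disjoint, the $n$ ranges $[b_1,a(q_2)]$ are disjoint, and each $b_3$ is within $1/(2m)$ of its $a_0$.

Pool each $P$ and recommend its $b_3$. Raise the schedule by $\tau=3mT$ everywhere except on the $n$ open intervals $(b_1,b_2)$. The new schedule is nonnegative and upper semicontinuous. No type outside the pools uses an action in these intervals, so all such types remain obedient. By (\ref{near}) and (\ref{far}), a pool gains nothing from a deviation of size at most $1/(2m)$, and gains at most $\tau$ from any other.

Let $d_*=\min\{d(a,b):|a-b|\ge1/(2m)\}>0$. Apply Lemma \ref{mix} with the recommended actions as targets and $\varepsilon=\tau/(\beta d_*^2)$. The result is an obedient mechanism. The rise in payments and the mixing together cost at most $C'T$, where $C'$ does not depend on $n$. By (\ref{gain}), the sender's payoff rises by at least $(n/(20m)-C')T$. For large $n$ this contradicts optimality.

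\medskip\noindent\emph{Step 4: the case $K=0$ and $\lambda>0$.}
Suppose that the regular types with $D>0$, $K=0$ and $\lambda>0$ form a set $E$ of positive measure. For $q\in E$ we have $|H(b)-q|=O(|b-a(q)|)$, so (\ref{W}) gives
\begin{equation}\label{flat}
W_q(a(q)+r)=W_q(a(q))-o(r^2).
\end{equation}
By (\ref{Pi}), for any small enough $\sigma>0$ we can shrink $E$, keeping positive measure, so that $a(q)+3\sigma\le1$ and $\Pi_q'\ge\sigma$ on $[a(q),a(q)+3\sigma]$ for all $q\in E$.

By (\ref{relevance}), the curve $b\mapsto f_b$ from the proof of Lemma \ref{mix} is injective and has a continuous nonzero derivative $f_b'$. Thus $\partial_b\,d(x,b)^2=2(b-x)(\|f_x'\|^2+o(1))$ as $b-x\to0$, uniformly in $x$. Taking $\sigma$ small, this derivative is negative at $b=x-\sigma$, and
\[
d(x,b)\le d(x,x-\sigma)\quad\text{implies}\quad x-\sigma\le b\le x+2\sigma.
\]

Apply Lemma \ref{mix} with $\xi(q)=a(q)+\sigma$ on $E$ and $\xi(q)=a(q)$ elsewhere. Types outside $E$ keep their actions. For $q\in E$, recommend the smallest best response $b_\varepsilon(q)$. Since $a(q)$ maximizes $W_q$, we have $d(\xi(q),b_\varepsilon(q))\le d(\xi(q),a(q))$. Hence $b_\varepsilon(q)\in[a(q),a(q)+3\sigma]$.

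Fix $q\in E$ and $R>0$. By (\ref{flat}), moving from $a(q)$ to $a(q)+R\varepsilon$ raises the receiver's new payoff by $g_qR\varepsilon^2+o(\varepsilon^2)$, where $g_q>0$ does not depend on $R$. Moving to $b_\varepsilon(q)$ raises it by at most a constant times $\varepsilon(b_\varepsilon(q)-a(q))$. As $R$ is arbitrary, $(b_\varepsilon(q)-a(q))/\varepsilon\to\infty$. The sender gains at least
\[
\sigma\int_E(b_\varepsilon(q)-a(q))\,dq-C\varepsilon .
\]
By Fatou's lemma this is positive for small $\varepsilon$, a contradiction.

\medskip\noindent\emph{Step 5: the case $K=0$ with $V$ independent of $\omega$.}
Now $\Pi_q=\Pi$ for all $q$. Suppose that a regular type has $D>0$ and $K=0$. Let $P_r=\{q:|a(q)-a_0|\le r\}$, an adapted interval whose length $\eta_r$ vanishes with $r$. Differentiability of $a(\cdot)$ gives $\eta_r\ge r/(\lambda+1)$ for small $r$. Hence $\eta_{2r}\le4\eta_r$ along a sequence $r\to0$, since otherwise $\eta_r=O(r^2)$.

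For $r$ in this sequence, pool $P_r$ and let $\hat b=a_0+2r$. By (\ref{avg}),
\[
\tau:=\frac1{\eta_r}\int_{P_r}[W_q(a(q))-W_q(\hat b)]\,dq=o(r\eta_r).
\]
Raise the schedule by $\tau$ on the closed set $B=\{b:\Pi(b)\ge\Pi(\hat b)\}$.\footnote{Rewarding the more profitable choices is the idea behind the profit-participation pricing of Madar\'asz and Prat (2017). We use a single step.} The pool now has a best response in $B$. Every other type either keeps his action or moves from outside $B$ into $B$, so the sender loses at most $O(\tau)$ on him. By (\ref{Pi}), $\Pi(\hat b)-\Pi(a(q))\ge Dr/2$ on $P_r$. Her total gain is at least $Dr\eta_r/2-O(\tau)>0$, a contradiction.

\medskip\noindent\emph{Conclusion.}
By Steps 3 and 4, almost every type in $N$ with $D\ne0$ has $a'(q)=0$. The image of $\{q:a'(q)=0\}$ under $a(\cdot)$ has Lebesgue measure zero. Adding the atoms to this image gives $Z$. If $V$ does not depend on $\omega$, then $\chi$ is continuous at every regular type. Steps 3 and 5 then give $D=0$ almost everywhere on $N$.
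\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
If $V_a(\omega,a^*(\omega))=0$ for all $\omega$, then $a^*(\omega)$ maximizes $V(\omega,\cdot)$. Full disclosure with $t=0$ gives the sender her ideal action at no cost.

Conversely, take an optimal mechanism with full disclosure, with $t$ as in Lemma \ref{normal}. Write $W_\omega(b)=U(\omega,b)+t(b)$. Since $U_{a\omega}>0$, the best response is unique outside a countable set of states, and is given by a nondecreasing function $\alpha(\omega)$.

\emph{There are no atoms.} Suppose that $\alpha=a$ on a nondegenerate interval $J$ with endpoints $\omega_1<\omega_2$, taken maximal. If $t(a)=0$, then $a$ maximizes $U(\omega,\cdot)$ throughout $J$. This is impossible, because $a^*$ is strictly increasing. So $t(a)>0$.

Let $k=\min U_{a\omega}$. For $\omega\in J$, the difference $W_\omega(a)-W_\omega(b)$ is at least $k(\omega_2-\omega)(b-a)$ if $b>a$, and at least $k(\omega-\omega_1)(a-b)$ if $b<a$. Hence $\int_J[W_\omega(a)-W_\omega(b)]\,dp\ge2k'|b-a|$ for some $k'>0$ and all $b$.

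Pool $J$ with the states for which $0<|\alpha(\omega)-a|<\varepsilon$. These have probability $o(1)$, and the $W_\omega$ are uniformly Lipschitz. So, for small $\varepsilon$, the pool prefers $a$ to any $b$ by at least $k'|b-a|$. Recommend $a$ to the pool and lower $t$ by $k'\varepsilon$ on $(a-\varepsilon,a+\varepsilon)$. This is feasible, and all recommendations are obeyed. The sender gains $k'\varepsilon p(J)-o(\varepsilon)>0$, a contradiction.

\emph{Actions are efficient.} In the notation of the previous proof, $\mu_q$ is now the point mass at the $q$-quantile $\omega(q)$ of $p$. The function $\omega(\cdot)$ is continuous and has a positive derivative almost everywhere. So at almost every type $\chi$ is continuous and $K=U_{a\omega}\,\omega'(q)>0$. By Step 3, $(U_a+V_a)(\omega,\alpha(\omega))=0$ almost everywhere.

The one-sided limits of $\alpha$ satisfy the same equation. Since $U_{aa}+V_{aa}<0$, its solution is unique and Lipschitz in $\omega$. Thus we may take $\alpha$ Lipschitz and strictly increasing, with the equation holding everywhere. On the interval $X=\alpha(\Omega)$ we have $t'(b)=-U_a(\alpha^{-1}(b),b)$. Consequently, for some $k''>0$ and all $b\in X$,
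\[
W_\omega(\alpha(\omega))-W_\omega(b)=\int_{\alpha(\omega)}^b[U_a(\alpha^{-1}(x),x)-U_a(\omega,x)]\,dx\ge k''(b-\alpha(\omega))^2.
\]

\emph{Nothing is paid.} Otherwise, choose a smooth nonzero $\psi\ge0$ supported in the interior of $X\cap\{t>0\}$, and use the schedule $t-\varepsilon\psi$. By single crossing, an action outside $X$ is never better than the nearest endpoint of $X$. By the last inequality, each action therefore moves by $O(\varepsilon)$. Total surplus falls by $O(\varepsilon^2)$, while the receiver's payoff falls by at least $\varepsilon\E\psi(\alpha(\omega))-O(\varepsilon^2)$. The sender gains, a contradiction.

Hence $t=0$ on $X$. It follows that $\alpha=a^*$ and $V_a(\omega,a^*(\omega))=0$ for all $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Suppose that an optimal mechanism uses a finite set $B$ of actions. Set $t=0$ outside $B$. Then only deviations to $B\cup\{0\}$ matter. Let $a$ maximize $V(b,t(b))$ over $b\in B$. Since trade is profitable, $a>0$, and so $t(a)\ge c(\mu_a,a)>0$.

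We first find a message of positive probability that induces $a$ with nonzero distortion. If $a=1$, the existing message has this property. If $a<1$, let $h$ be the residual from the projection of $c_a(\cdot,a)$ in $L^2(\mu_a)$ on the span of $1$ and $c(\cdot,b)$, $b\in B$. It is bounded. It is nonzero because $\mu_a$ is absolutely continuous with respect to $p$ and $c$ is fully nonlinear. Split $\mu_a$ into the equally likely posteriors $(1\pm\varepsilon h)\mu_a$. Both give the same expected costs as $\mu_a$ on $B\cup\{0\}$, so both obey $a$. Their expected marginal costs at $a$ differ, so one of them has nonzero distortion.

For that message there is a pair $(a',t')$ near $(a,t(a))$, with $a'\notin B\cup\{0\}$ and $t'>0$, that both parties strictly prefer. Add it to the schedule. The recipient of that message takes it. Any other recipient either keeps his action or takes it too, and it is more profitable than every pair used before. This contradicts optimality.
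\end{proof}

\begin{proof}[Proof of Theorem \ref{hidden}]
The agent can choose zero effort. So a message that induces effort $a$ must have $\E u(w)\ge a$, and hence $\E w\ge u^{-1}(a)$, conditional on that message. Profit is therefore at most $\E S(\omega)$.

To approach this bound, let $f$ be the density of $x=\log\omega$. Divide its range into intervals $[x_k,x_k+\delta]$ with $\delta<1$, and let $f_k$ be the minimum of $f$ on the $k$th interval. Let $a_k>0$ attain $S(e^{x_k})$. Fix $n\ge2$. Choose numbers $d_{kj}\in(0,\delta^2)$, $j=1,\dots,n$, such that the points
\[
z_{kj}=x_k+\log\varphi(a_k)+d_{kj}
\]
are distinct and no nonzero difference between them occurs twice. This is possible because only finitely many hyperplanes must be avoided. Pay $u^{-1}(a_k+2\bar a/n)$ for output $e^{z_{kj}}$, and zero for all other outputs.

For $s\in[0,\delta-\delta^2]$, let message $(k,s)$ have density $f_k$ in $s$, and let its posterior be uniform on the $n$ log-states $x_k+s+d_{kj}$. These messages use density at most $f_k\le f(x)$ at each $x$ in the $k$th interval, so they are feasible. With the remaining probability, reveal the state. That probability is $1-(\delta-\delta^2)\sum_kf_k$, which vanishes with $\delta$.

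After $(k,s)$, recommend the effort $a\le a_k$ with $\varphi(a)=e^{-s}\varphi(a_k)$. It always produces a paid output and gives the agent at least $2\bar a/n$. Any other positive effort shifts all $n$ log-outputs by the same nonzero amount. Since differences do not repeat, at most one of them is paid. No wage gives utility above $2\bar a$, so the deviation yields at most $2\bar a/n$. Zero effort yields zero. Thus the agent obeys, and the principal earns at least
\[
e^{x_k}\varphi(a_k)-u^{-1}(a_k+2\bar a/n).
\]
This tends to $S(e^{x_k})\ge S(\underline\omega)>0$ as $n\to\infty$, uniformly in $k$. For large $n$, therefore, $w(y)\le y$, and profit at the revealed states is nonnegative. Letting $n\to\infty$ and $\delta\to0$ gives $\E S(\omega)$.

Under full disclosure, profit at each state is at most $S(\omega)$. Let $\Omega_1$ and $\Omega_3$ be the lowest and highest thirds of $[\underline\omega,\overline\omega]$, and let $y_0=S(\underline\omega)/2$. If output is below $y_0$ throughout $\Omega_1$, then profit falls short of $\E S$ by at least $y_0\,p(\Omega_1)$. Otherwise some $\omega\in\Omega_1$ produces $y\ge y_0$. By producing the same output, every $\omega'\in\Omega_3$ secures at least
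\[
\varphi^{-1}(y/\omega)-\varphi^{-1}(y/\omega')\ge r,
\]
where, by compactness, $r>0$ does not depend on the schedule. If he exerts effort $a$, his wage is then at least $u^{-1}(a+r)\ge u^{-1}(a)+u^{-1}(r)$. The shortfall is at least $u^{-1}(r)\,p(\Omega_3)$. In both cases it is bounded away from zero.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abreu, D., and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: complete information. \emph{Econometrica} 60.

Bergemann, D., T. Heumann, and S. Morris (2026a). Screening with persuasion. \emph{Journal of Political Economy} 134, 570--625.

Bergemann, D., T. Heumann, and S. Morris (2026b). Information design and mechanism design: an integrated framework. arXiv:2601.17267.

Bergemann, D., and M. Pesendorfer (2007). Information structures in optimal auctions. \emph{Journal of Economic Theory} 137.

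Castiglioni, M., and J. Chen (2024). Hiring for an uncertain task: joint design of information and contracts. arXiv:2407.05459.

Catonini, E., and S. Stepanov (2022). On the optimality of full disclosure. arXiv preprint.

Crawford, V., and J. Sobel (1982). Strategic information transmission. \emph{Econometrica} 50.

Cr\'emer, J., and R. McLean (1988). Full extraction of the surplus in Bayesian and dominant strategy auctions. \emph{Econometrica} 56.

Dughmi, S., R. Niazadeh, A. Psomas, and S. M. Weinberg (2019). Persuasion and incentives through the lens of duality. \emph{Proceedings of WINE}.

Ivanov, M. (2010). Informational control and organizational design. \emph{Journal of Economic Theory} 145, 721--751.

Kamenica, E., and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101.

Kolotilin, A. (2018). Optimal information disclosure: a linear programming approach. \emph{Theoretical Economics} 13.

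Kolotilin, A., R. Corrao, and A. Wolitzky (2025). Persuasion and matching: optimal productive transport. \emph{Journal of Political Economy} 133.

Kr\"ahmer, D. (2020). Information disclosure and full surplus extraction in mechanism design. \emph{Journal of Economic Theory} 187.

Lou, Y. (2021). Optimal delegation with information manipulation. Working paper.

Madar\'asz, K., and A. Prat (2017). Sellers with misspecified models. \emph{Review of Economic Studies} 84.

Mussa, M., and S. Rosen (1978). Monopoly and product quality. \emph{Journal of Economic Theory} 18.

\endgroup
\end{document}
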